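# A short proof of the c-function formula for rank one symmetric superspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alldridge and Palzer computed the Harish-Chandra $c$-function and the Harish-Chandra series for three families of rank one Riemannian symmetric superspaces. We give a short proof of both theorems in full. Expanding the defining integral of the spherical function in powers of $\tanh t$ gives a hypergeometric series, and the $c$-function is Gauss's sum of that series. The calculation does not depend on the sign or parity of the root multiplicities.

## 1. Statements and earlier work

### Setting

As in [1], supermanifolds are *cs* manifolds: the underlying manifold is real and the superfunctions are complex. Matrix calculations are made on generalised points. There are three families of symmetric pairs $(G,K)$, with $p,q\ge0$:

| | $G$ | $K$ | $m_\alpha$ | $m_{2\alpha}$ |
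|---|---|---|---|---|
| (O) | $\mathrm{SOSp}^+_{cs}(1,1+p\vert 2q)$ | $\mathrm{SOSp}_{cs}(1+p\vert 2q)$ | $p-2q$ | $0$ |
| (U) | $\mathrm U_{cs}(1,1+p\vert q)$ | $\mathrm U(1)\times\mathrm U_{cs}(1+p\vert q)$ | $2(p-q)$ | $1$ |
| (GL) | a *cs* form of $\mathrm{GL}(1\vert1)\times \mathrm{GL}(1\vert1)$ | the diagonal | $-2$ | $0$ |

The root $\alpha$ is anisotropic in (O) and (U). It is isotropic in (GL), which is described in §4.

In (O), the Lie superalgebra $\mathfrak g$ is orthosymplectic for the form $\operatorname{diag}(-1,1_{1+p},J_q)$, with $J_q$ the standard symplectic matrix, and $G_0=\mathrm{SO}^+(1,1+p)\times\mathrm{USp}(2q)$. In (U), $\mathfrak g=\mathfrak{gl}(2+p|q)$ and $G_0=\mathrm U(1,1+p)\times\mathrm U(q)$.

In both cases, number the standard basis $e_0,e_1,\dots$, even vectors first. The Cartan involution $\theta$ is conjugation by $\operatorname{diag}(-1,1,\dots,1)$, and it gives $\mathfrak g=\mathfrak k\oplus\mathfrak p$. The Cartan subspace $\mathfrak a$ is spanned by $h_0=e_0e_1^{\top}+e_1e_0^{\top}$, and $\alpha(h_0)=1$. We use $h_0$ and $\alpha$ to identify $\mathfrak a$ and $\mathfrak a^*$ with $\mathbb C$.

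In all three cases, put $\rho=(\frac12m_\alpha+m_{2\alpha})\alpha$ and let $M$ be the centraliser of $\mathfrak a$ in $K$. The Iwasawa decomposition [4] defines $H(g)$ by $g\in Ke^{H(g)}N$. The spherical superfunction is
$$\phi_\lambda(g)=\int_{K/M}D\dot k\;e^{(\lambda-\rho)(H(gk))}.$$
Here $D\dot k$ is a non-zero $K$-invariant Berezinian density, which is unique up to a scalar [5]. We write $\phi_\lambda(t)$ for $\phi_\lambda(e^{th_0})$.

**Theorem A.** *In cases (O) and (U), for every $\lambda$ with $\operatorname{Re}\lambda>0$, the limit $c(\lambda)=\lim_{t\to\infty}e^{-(\lambda-\rho)(th_0)}\phi_\lambda(t)$ exists, and*
$$c(\lambda)=c_0\,\frac{2^{-\lambda}\,\Gamma(\lambda)}{\Gamma\big(\frac12(\lambda+\frac{m_\alpha}2+1)\big)\,\Gamma\big(\frac12(\lambda+\frac{m_\alpha}2+m_{2\alpha})\big)}.\tag{1}$$
*In case (GL), the limit exists for every $\lambda$ and every $h_0$ with $\alpha(h_0)>0$, and $c(\lambda)=c_0\langle\lambda,\alpha\rangle$. In each case $c_0=c_0(\rho)\ne0$.*

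The constant $c_0$ reflects the normalisation of $D\dot k$. Ours gives $c_0=2^\rho$ in (1), and Remark 1 converts it to the normalisation of [1]. We extend $c$ meromorphically by (1).

**Theorem B.** *In cases (O) and (U), let $\lambda\in\mathbb C\setminus\mathbb Z$. Define $\gamma_\ell=\gamma_\ell(\lambda)$ by $\gamma_{-1}=0$, $\gamma_0=c(\lambda)$ and, for $\ell\ge1$,*
$$\ell(\ell-\lambda)\gamma_\ell=\tfrac{m_\alpha}2(\rho-\lambda+2\ell-2)\,\gamma_{\ell-1}+(\rho+\ell-2)(\rho-\lambda+\ell-2)\,\gamma_{\ell-2}.\tag{2}$$
*Then $\sum_\ell\gamma_\ell y^\ell$ converges for $|y|<1$. Put $\Phi_\lambda(t)=e^{(\lambda-\rho)t}\sum_{\ell\ge0}\gamma_\ell(\lambda)e^{-2\ell t}$. For $t>0$,*
$$\phi_\lambda(t)=\sum_{w\in W_0}\Phi_{w\lambda}(t).$$
*Here $W_0=\{\pm1\}$, except in case (O) with $p=0$, where $W_0=\{1\}$.*

### Earlier proofs

Both theorems are due to Alldridge and Palzer [1], who state Theorem B for $\operatorname{Re}\lambda>0$, $\lambda\notin\frac12\mathbb Z$. Zirnbauer [10] had earlier developed Fourier analysis on the hyperbolic superplane.

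The proof of Theorem A in [1] covers $K/M$ by two stereographic charts and shows that the contributions of a partition of unity cancel in the limit. It splits into cases according to the sign and parity of $m_\alpha$, and quotes the classical formula when $m_\alpha>0$. Theorem B is then deduced from the radial Laplacian, Gangolli estimates, and a Weyl symmetry proved with Berezin fibre integrals.

The simplest later proof I know is by the same authors [2, §2]. It covers case (O) with $p>0$ and $\lambda\notin\frac12\mathbb Z$. It takes the radial equation and Weyl invariance from [1], and uses a shift operator to descend by induction from the classical result for $\rho\ge0$. The higher rank formula of Alldridge and Schmittner [3] uses the rank one result as input.

### What is new

The contribution of this paper is the proof. We derive a closed formula for $\phi_\lambda$, equation (5) below, directly from the defining integral and for all $\lambda\in\mathbb C$. Both theorems are read off from it.

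The proof of Theorem A needs no stereographic charts, differential equation, Weyl symmetry, induction or classical $c$-function. The cases where $K/M$ has volume zero need no separate treatment. Beyond the facts that enter the definition of $\phi_\lambda$, it uses only the inverse function theorem and basic properties of Berezin integrals and the gamma function. Theorem B also uses Gauss's connection formula and the hypergeometric equation.

Two ideas are borrowed. Integrating a binomial series term by term is a standard device on ordinary spheres [8, §1.4]. Lemma 2 is a special case of the super Pizzetti formula of De Bie and Sommen [6] and Coulembier, De Bie and Sommen [7]. We prove that lemma directly.

## 2. Three lemmas

In §§2–3 we consider cases (O) and (U).

The space $\mathfrak p$ consists of the $X\in\mathfrak g$ whose only non-zero entries are $X_{0j}$ and $X_{j0}$ with $j\ge1$. The matrices in $K$ are block diagonal, so conjugation by $K$ preserves the quadratic form
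$$Q(X)=(X^2)_{00}=\sum_{j\ge1}X_{0j}X_{j0}.$$
The even entries, those with $1\le j\le p+1$, give real coordinates $v\in\mathbb R^d$:

- in (O), $d=p+1$ and $X_{j0}=X_{0j}=v_j$;
- in (U), $d=2p+2$, $X_{j0}=v_{2j-1}+iv_{2j}$ and $X_{0j}=v_{2j-1}-iv_{2j}$.

There are also $2q$ odd coordinates $\eta_j$. After scaling them,
$$Q=|v|^2+\eta^2,\qquad \eta^2:=\eta_1\eta_2+\dots+\eta_{2q-1}\eta_{2q}.$$
Let $S=\{Q=1\}\subset\mathbb R^{d|2q}$ be the unit supersphere, and put
$$z=X_{10},\qquad \bar z=X_{01},\qquad \nu=\tfrac d2-q=\tfrac12(m_\alpha+m_{2\alpha}+1).$$
The supersphere is connected unless $d=1$, which is case (O) with $p=0$. In that case it has two components $S_\pm$, through $\pm h_0$.

**Lemma 1 (the integrand).** *The map $k\mapsto X=kh_0k^{-1}$ identifies $K/M$ with $S$ if $d>1$, and with $S_+$ if $d=1$. Under this identification,*
$$e^{2H(e^{th_0}k)}=(\cosh t+z\sinh t)(\cosh t+\bar z\sinh t).\tag{3}$$

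*Proof.* The semisimple operator $\operatorname{ad}h_0$ interchanges $\mathfrak k$ and $\mathfrak p$ and has kernel $\mathfrak m\oplus\mathfrak a$. So the differential $\mathfrak k/\mathfrak m\to T_{h_0}S$, $Y\mapsto[Y,h_0]$, is an injective map between spaces of dimension $(d-1|2q)$. By equivariance, $K/M\to S$ is a local isomorphism everywhere. The underlying map is a bijection of $K_0/M_0$ onto the component of $h_0$ in the ordinary sphere $S^{d-1}$. This proves the first claim.

Put $w=(1+h_0)e_0$ and $w'=e_0^{\top}(1-h_0)$, so that $h_0w=w$ and $w'h_0=-w'$. The eigenvalues of $h_0$ lie in $\{0,\pm1\}$, so $\mathfrak nw=0$ and $w'\mathfrak n=0$. Thus $N$ fixes $w$ and $w'$. For $g=ke^{sh_0}n$ we get $e_0^{\top}gw=k_{00}e^s$ and $w'g^{-1}e_0=k_{00}^{-1}e^s$. Hence
$$e^{2H(g)}=(e_0^{\top}gw)(w'g^{-1}e_0).$$
Now take $g=e^{th_0}k$. Substituting $kw=k_{00}(1+X)e_0$ and $w'k^{-1}=k_{00}^{-1}e_0^{\top}(1-X)$ gives (3). ∎

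For a polynomial $f$ on $\mathbb R^d$, denote its ordinary Gaussian mean by
$$\mathbb E(f)=\pi^{-d/2}\int_{\mathbb R^d}f(v)\,e^{-|v|^2}\,dv.$$

**Lemma 2 (the moments).** *There is a non-zero Berezinian density on $S$, invariant under $K$ and under $X\mapsto-X$, whose integral $I$ satisfies*
$$I(f)=\frac{\mathbb E(f)}{\Gamma(\nu+j)}\tag{4}$$
*for every homogeneous polynomial $f(v)$ of degree $2j$, where $j=0,\frac12,1,\dots$.*

As usual, $1/\Gamma$ is entire and vanishes at $0,-1,-2,\dots$.

*Proof.* By Taylor's formula, we may normalise $d\eta$ so that
$$\int d\eta\;\psi(u+\eta^2)=(-\pi)^{-q}\psi^{(q)}(u)$$
for all smooth $\psi$. The density $dv\,d\eta$ is invariant under $X\mapsto -X$. It is also $K$-invariant, because a linear map preserving $Q$ has Berezinian $\pm1$ and $K$ is connected.

Choose $\chi\in C_c^\infty(0,\infty)$ with $\int_0^\infty u^{\nu-1}\chi(u)\,du=\pi^{-\nu}$. For a superfunction $f$ on $S$, set
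$$I(f)=\int dv\,d\eta\;\chi(Q)\,f\big(X/\sqrt Q\big).$$
The integrand has compact support in $\{v\neq0\}\cong(0,\infty)\times S$. Integrating over the first factor shows that $I$ is given by a Berezinian density on $S$. It has the required invariance by construction.

If $f=f(v)$ is homogeneous of degree $2j$, the integrand is $Q^{-j}\chi(Q)f(v)$. Integrate over $\eta$, pass to ordinary polar coordinates with $u=|v|^2$, and integrate by parts $q$ times:
$$\begin{aligned}
I(f)&=\frac{\pi^{-q}}2\int_{S^{d-1}}f\,d\sigma\int_0^\infty u^{d/2+j-1}(-\partial_u)^q\big(u^{-j}\chi(u)\big)\,du\\
&=\frac{\pi^{-d/2}}2\,\frac{\Gamma(d/2+j)}{\Gamma(\nu+j)}\int_{S^{d-1}}f\,d\sigma .
\end{aligned}$$
Polar coordinates also give $\mathbb E(f)=\frac12\pi^{-d/2}\Gamma(d/2+j)\int_{S^{d-1}}f\,d\sigma$, which proves (4). Finally $I\ne0$, since $I(v_1^{2j})>0$ for large integers $j$. ∎

We take this density as $D\dot k$. If $d=1$ we take its restriction to $S_+$, which is non-zero by the symmetry $X\mapsto-X$.

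Write $(a)_j=a(a+1)\cdots(a+j-1)$. The regularised hypergeometric series
$$\mathbf F(a,b;\nu;x)=\sum_{j\ge0}\frac{(a)_j(b)_j}{j!\,\Gamma(\nu+j)}\,x^j\qquad(|x|<1)$$
is defined for all complex $a,b,\nu$. The next lemma is Gauss's summation theorem. We recall its proof to make clear that $\nu=0,-1,-2,\dots$ is allowed.

**Lemma 3 (Gauss).** *If $\operatorname{Re}(\nu-a-b)>0$, then*
$$\lim_{x\uparrow1}\mathbf F(a,b;\nu;x)=\frac{\Gamma(\nu-a-b)}{\Gamma(\nu-a)\,\Gamma(\nu-b)}.$$

*Proof.* By Stirling's formula, the coefficients are $O(j^{-1-\operatorname{Re}(\nu-a-b)})$, locally uniformly in the parameters. So the limit is the sum of the coefficients, and this sum is holomorphic on the half-space $\operatorname{Re}(\nu-a-b)>0$. It therefore suffices to treat real $a,b>0$ and $\nu>a+b$. In that range all terms are positive, and the beta integral gives
$$\Gamma(b)\Gamma(\nu-b)\,\mathbf F(a,b;\nu;1)=\sum_j\frac{(a)_j}{j!}\int_0^1s^{b+j-1}(1-s)^{\nu-b-1}ds=\int_0^1s^{b-1}(1-s)^{\nu-a-b-1}ds.$$
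The last integral is $\Gamma(b)\Gamma(\nu-a-b)/\Gamma(\nu-a)$. ∎

## 3. Proof of Theorem A in cases (O) and (U)

Put
$$a=\tfrac12(\rho-\lambda),\qquad b=a+\tfrac12(1-m_{2\alpha}),\qquad \tau=\tanh t.$$
Then
$$\nu-a-b=\lambda,\qquad \nu-a=\tfrac12\big(\lambda+\tfrac{m_\alpha}2+1\big),\qquad \nu-b=\tfrac12\big(\lambda+\tfrac{m_\alpha}2+m_{2\alpha}\big).$$
Define
$$\Psi_\lambda(t)=(\cosh t)^{\lambda-\rho}\;I\big((1+\tau z)^{-a}(1+\tau\bar z)^{-a}\big).$$
By Lemma 1, $\Psi_\lambda(t)=\phi_\lambda(t)$ if $d>1$, and $\Psi_\lambda(t)=\phi_\lambda(t)+\phi_\lambda(-t)$ if $d=1$.

Fix $t$. Since $|\tau|<1$, the binomial series of the integrand converges uniformly, with all derivatives, on a neighbourhood of $S^{d-1}$. As $S$ is compact, we may integrate term by term using (4).

In (U) we have $\mathbb E(z^j\bar z^k)=\delta_{jk}\,j!$, so the integral equals
$$\sum_j\frac{(a)_j^2}{j!^2}\,\frac{j!}{\Gamma(\nu+j)}\,\tau^{2j}.$$
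In (O) we have $z=\bar z=v_1$. The odd moments vanish and $\mathbb E(z^{2j})=(\frac12)_j$, so the integral equals
$$\sum_j\frac{(2a)_{2j}}{(2j)!}\,\frac{(\frac12)_j}{\Gamma(\nu+j)}\,\tau^{2j}=\sum_j\frac{(a)_j(a+\frac12)_j}{j!\,\Gamma(\nu+j)}\,\tau^{2j}.$$
In both cases, for all $\lambda\in\mathbb C$ and $t\in\mathbb R$,
$$\boxed{\;\Psi_\lambda(t)=(\cosh t)^{\lambda-\rho}\,\mathbf F(a,b;\nu;\tanh^2t).\;}\tag{5}$$
For $\operatorname{Re}\lambda>0$, Lemma 3 now gives
$$\lim_{t\to\infty}e^{-(\lambda-\rho)t}\,\Psi_\lambda(t)=\frac{2^{\rho-\lambda}\,\Gamma(\lambda)}{\Gamma(\nu-a)\,\Gamma(\nu-b)}.\tag{6}$$
This is (1) with $c_0=2^\rho$, and it proves the theorem for $d>1$.

For $d=1$, it remains to see that $\phi_\lambda(-t)$ does not contribute to (6). Here $\rho=-q$. On $S_+$ we have $z=\sqrt{1-\eta^2}$, so $\varepsilon=(z-1)/2$ satisfies $\varepsilon^{q+1}=0$. Since
$$\cosh t+z\sinh t=e^t\big(1+\varepsilon(1-e^{-2t})\big),$$
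there is a polynomial $P$ of degree at most $q$, depending on $\lambda$, such that
$$\phi_\lambda(t)=e^{(\lambda-\rho)t}P(e^{-2t}),\qquad \phi_\lambda(-t)=e^{(-\lambda-\rho)t}P^*(e^{-2t}).\tag{7}$$
Here $P^*(y)=y^qP(1/y)$ is again a polynomial. Hence $e^{-(\lambda-\rho)t}\phi_\lambda(-t)=O(e^{-2t\operatorname{Re}\lambda})$, which tends to $0$. ∎

## 4. Proof of Theorem A in case (GL)

As in [1], this case is a finite calculation. We carry it out directly on $K/M$.

The points of $G$ are pairs $(g_1,g_2)$ of invertible $(1|1)\times(1|1)$ matrices. The underlying group consists of the pairs $(\operatorname{diag}(\zeta,r),\operatorname{diag}(\bar\zeta^{-1},s))$ with $\zeta\in\mathbb C^\times$ and $r,s>0$. The remaining data are as follows.

- $K$ is given by $g_1=g_2$, and $M$ consists of the diagonal matrices in $K$.
- $\mathfrak a$ consists of the $h=(T,-T)$ with $T=\operatorname{diag}(t_1,t_2)$. We have $\alpha(h)=t_1-t_2$ and $\rho=-\alpha$.
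- $N$ consists of the pairs $(n_1,n_2)$ with $n_1$ upper and $n_2$ lower unitriangular.

Let $h^+\in\mathfrak a$ correspond to $T=\operatorname{diag}(1,1)$. For the supertrace form, $\langle\lambda,\alpha\rangle=\frac12\lambda(h^+)$.

Every coset in $K/M$ has a unique representative
$$k=k(\xi,\eta)=\begin{pmatrix}1&\xi\\ \eta&1\end{pmatrix},\qquad\text{with}\quad k^{-1}=\begin{pmatrix}1+\xi\eta&-\xi\\-\eta&1-\xi\eta\end{pmatrix},$$
where $\xi,\eta$ are odd. Modulo $M$, left multiplication by $k(\beta,0)$ translates $\xi$ by $\beta$, and left multiplication by $k(0,\beta)$ translates $\eta$ by $\beta$. So the invariant integral, suitably normalised, extracts the coefficient of $\xi\eta$.

Let $g=e^hk$, and write $H(g)=(T',-T')$ with $T'=\operatorname{diag}(t_1',t_2')$. Computing $g_2^{-1}g_1$ directly and from the Iwasawa decomposition gives
$$k^{-1}e^{2T}k=n_2^{-1}e^{2T'}n_1.$$
Comparing the upper left entries, and then the Berezinians, we obtain
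$$e^{2t_1'}=e^{2t_1}\big(1+(1-e^{-2\alpha(h)})\xi\eta\big),\qquad t_1'-t_2'=t_1-t_2.$$
Thus $H(e^hk)=h+\frac12(1-e^{-2\alpha(h)})\,\xi\eta\,h^+$, and therefore
$$e^{-(\lambda-\rho)(h)}\phi_\lambda(e^h)=\langle\lambda,\alpha\rangle\big(1-e^{-2\alpha(h)}\big).$$
Putting $h=th_0$ and letting $t\to\infty$ gives $c(\lambda)=\langle\lambda,\alpha\rangle$. ∎

## 5. Proof of Theorem B

Keep the notation of §3, and let $F={}_2F_1$. For $\lambda=\nu-a-b\notin\mathbb Z$ and $0<x<1$, Gauss's connection formula [9, 15.8.4] states that
$$\begin{aligned}
\mathbf F(a,b;\nu;x)={}&\frac{\Gamma(\lambda)}{\Gamma(\nu-a)\Gamma(\nu-b)}\,F(a,b;1-\lambda;1-x)\\
&+\frac{\Gamma(-\lambda)}{\Gamma(a)\Gamma(b)}\,(1-x)^\lambda\,F(\nu-b,\nu-a;1+\lambda;1-x).
\end{aligned}$$
In this regularised form it holds for all $\nu$, by continuity. Replacing $\lambda$ by $-\lambda$ replaces $(a,b)$ by $(\nu-b,\nu-a)$. So for $t>0$, equation (5) becomes
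$$\Psi_\lambda=f_\lambda+f_{-\lambda},\qquad f_\lambda(t):=c(\lambda)\,(2\cosh t)^{\lambda-\rho}\,F(a,b;1-\lambda;\cosh^{-2}t).\tag{8}$$
We show that $f_\lambda=\Phi_\lambda$.

**Convergence.** With $y=e^{-2t}$,
$$e^{-(\lambda-\rho)t}f_\lambda(t)=c(\lambda)\,(1+y)^{\lambda-\rho}\,F\Big(a,b;1-\lambda;\,1-\Big(\frac{1-y}{1+y}\Big)^2\Big).$$
For complex $|y|<1$, the number $(1-y)/(1+y)$ has positive real part. Hence the argument of $F$ avoids the cut $[1,\infty)$, and the right side is holomorphic in the unit disc. Its Taylor series $\sum\gamma_\ell y^\ell$ therefore converges there, and $\gamma_0=c(\lambda)$.

**The recursion.** For $f(t)=(\cosh t)^{-2a}g(x)$ with $x=\tanh^2t$, the chain rule gives
$$\begin{aligned}
&f''+(m_\alpha\coth t+2m_{2\alpha}\coth2t)f'-(\lambda^2-\rho^2)f\\
&\qquad=4(\cosh t)^{-2a-2}\big[x(1-x)g''+(\nu-(a+b+1)x)g'-ab\,g\big].
\end{aligned}$$
The bracket vanishes for $g(x)=F(a,b;1-\lambda;1-x)$, by the hypergeometric equation. So the left side vanishes for $f=f_\lambda$. Multiplying it by $1-y^2$ gives
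$$\big[(\partial_t+\rho)^2-\lambda^2\big]f_\lambda=-2m_\alpha\,y\,\partial_tf_\lambda+y^2\big[(\partial_t-\rho)^2-\lambda^2\big]f_\lambda.$$
Comparing coefficients of $e^{(\lambda-\rho-2\ell)t}$ yields (2). Thus $f_\lambda=\Phi_\lambda$, and (8) proves the theorem for $d>1$.

**The case $d=1$.** Equations (7) and (8) give
$$\Big(P(y)-\sum_\ell\gamma_\ell(\lambda)y^\ell\Big)+y^\lambda\Big(P^*(y)-\sum_\ell\gamma_\ell(-\lambda)y^\ell\Big)=0\qquad(0<y<1).$$
Both brackets are holomorphic at $0$. Since $\lambda\notin\mathbb Z$, the function $y^\lambda$ is not meromorphic at $0$, so both brackets vanish. Hence $\phi_\lambda=\Phi_\lambda$. ∎

## 6. Remarks

**1. Normalisation.** In cases (O) and (U), the density of [1] agrees at the base point with the Euclidean density for a form $s^2+\|y\|^2$ on $\bar{\mathfrak n}=\theta\mathfrak n$. Here $(s,y)$ are the linear coordinates of [1, §4.2], with $s$ absent in (O), and odd variables are normalised as in Lemma 2.

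The differential of the map $\bar N\to K/M\subset S$ sends $Y\in\mathfrak g^{-j\alpha}$ to $[Y+\theta Y,h_0]=j(Y-\theta Y)$. It pulls $Q$ back to $4(s^2+\|y\|^2)$, so it multiplies Euclidean densities by $2^{2\nu-1}$. Our density at $h_0$ is the Euclidean density of $T_{h_0}S$ multiplied by
$$\int_0^\infty\chi(r^2)\,r^{2\nu-1}dr=\frac1{2\pi^\nu}.$$
In the normalisation of [1], therefore, $c_0=2^{\rho+2-2\nu}\pi^\nu$. This again depends only on $\rho$ in each family, since $\nu=\rho+\frac12$ in (O) and $\nu=\rho$ in (U).

**2. Terminating series.** In case (O), multiply the differential equation of §5 by $1-y$ instead of $1-y^2$. This gives
$$\ell(\ell-\lambda)\gamma_\ell=(\rho+\ell-1)(\rho-\lambda+\ell-1)\gamma_{\ell-1},$$
so $\Phi_\lambda(t)=c(\lambda)e^{(\lambda-\rho)t}F(\rho,\rho-\lambda;1-\lambda;e^{-2t})$. If $\rho$ is a non-positive integer, the last factor is a multiple of $P_{-\rho}^{(-\lambda,\,2\rho-1)}(1-2e^{-2t})$. These are the Jacobi polynomials found in [1].
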